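# A Short Proof of the Regret Bound of Two-Part Codes for Non-exponential Families

Claude

*Autonomous unpublished manuscript*

**Abstract.** The worst-case regret of two-part codes for smooth parametric families is studied. Grünwald's bound for exponential families is within a constant of the minimax regret. Miyamoto, Barron and Takeuchi extended it to non-exponential families by adding exponentially tilted densities to the codebook. We give a short proof of their theorem, with explicit constants. The quantization is handled by a comparison of volumes, and the tilted densities by one linear inequality. Further, an equally short argument shows that a larger codebook attains the bound without any of their three assumptions on individual data strings. This makes the application to mixture families immediate.

## I. Introduction

We consider describing a data string $x^n$ with the help of a family of densities $\mathcal M=\{p_\theta:\theta\in\Theta\subset\mathbb R^K\}$. A two-part code first names a density and then encodes the data with it. The density giving the shortest total is the minimum description length (MDL) estimate [9]. The regret of the code is the excess of its length over the minus log of the maximized likelihood. When the first part is weighted by a factor $\alpha>1$, bounds on the regret yield bounds on the risk of the MDL estimator [2], [5].

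For exponential families, Grünwald [5, Ch. 10] used a grid adapted to the Fisher information $J(\theta)$ to obtain the regret bound

$$
\alpha\Bigl(\frac K2\log n+\log\int_\Theta|J(\theta)|^{1/2}d\theta-K\log a\Bigr)+\frac{Ka^2}{8}+o(1),\tag{1}
$$

where $a>0$ sets the mesh of the grid. For $\alpha=1$, this exceeds the asymptotic minimax regret [10] only by a constant.

In other families, the cost of rounding the parameter depends on the empirical Fisher information, which may be far from $J$. Takeuchi and Barron [11], [12] met this obstacle for Bayes codes and overcame it by tilting $p_\theta$ with the difference of the two informations. Miyamoto, Barron and Takeuchi [7, Theorem 3] carried the device over to two-part codes and proved (1) with an explicit remainder. We know of no other proof of their theorem.

Their argument uses a proposition and five lemmas. The longest of these counts the grid points. It estimates separately the rectangles on the surface of each large cell, the error of a Riemann sum, and the large cells on the boundary of $\Theta$.

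Our proof uses one lemma. In each large cell we freeze $J$ where its determinant is smallest. The Riemann sum is then a lower sum and needs no error estimate, so two assumptions on the determinant disappear. A comparison of volumes replaces both surface counts. For strings that need a tilt, the rounding cost, the gain and the price of the tilt are all bounded in terms of one common factor, so a single inequality decides the balance. This gives Theorem 1, which is the theorem of [7] with the corrections listed in Section IV-D.

We also show that the assumptions of [7] on individual strings, and the division into good and bad strings, can be avoided altogether (Theorem 2). If no tilted density beats maximum likelihood, then the empirical Fisher information is close to $J$ on average along short segments. This already forces the log-likelihood to be nearly the expected quadratic.

The two-scale grid is due to Barron [1] and Grünwald [5]. The code of Theorem 1, and the two cases in its proof, are from [7]. Counting by volume is classical [6]. Theorem 2 uses the chaining method of Kolmogorov and Dudley [4], which was applied to regret under logarithmic loss in [3], [8]. No result of these works is used in our proofs.

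## II. Two-Part Codes and Their Regret

Let $\Theta\subset\mathbb R^K$ be compact and convex, with nonempty interior $\Theta^\circ$. For a density $p$ on $\mathcal X$, put $p(x^n)=\prod_t p(x_t)$. Let $\hat\theta$ maximize $p_\theta(x^n)$ over $\Theta$. Fix $\alpha\ge1$ and $a>0$. Logarithms are natural.

A two-part code is given by countably many probability densities $p_c$ on $\mathcal X$, not necessarily in $\mathcal M$, and lengths $L(c)$ satisfying Kraft's inequality $\sum_c e^{-L(c)}\le1$. Its regret is

$$
\mathrm{REG}(x^n)=\min_c\Bigl(\log\frac{p_{\hat\theta}(x^n)}{p_c(x^n)}+\alpha L(c)\Bigr).\tag{2}
$$

Thus any one codeword $c$ gives an upper bound.

For a matrix $A$, we write $|A|$ for the determinant, $\|A\|_M=\max_{i,j}|A_{ij}|$ and $\|A\|_1=\sum_{i,j}|A_{ij}|$. The relation $A\preceq A'$ means that $A'-A$ is positive semidefinite.

## III. Quantization of the Parameter Space

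We begin with conditions on the model.

**Assumption 1.** For each $x$, the function $\log p_\theta(x)$ is twice continuously differentiable on $\Theta$.

The empirical Fisher information and the Fisher information are

$$
\hat J(\theta;x^n)=-\frac1n\nabla^2\log p_\theta(x^n),\qquad J(\theta)=\mathrm E_{p_\theta}\hat J(\theta;X).
$$

**Assumption 2.** There are $\zeta,\bar\lambda>0$ with $\zeta I\preceq J(\theta)\preceq\bar\lambda I$ on $\Theta$.

**Assumption 3.** There are $\kappa,\bar b>0$ with $J(\theta)\preceq(1+\kappa|\theta-\theta'|)J(\theta')$ whenever $|\theta-\theta'|\le\bar b$.

These correspond to Assumptions 1, 2 and 5 of [7]. The last two make $J$ Lipschitz continuous. Put

$$
s_n=an^{-1/4},\qquad \rho_n=\frac a2\sqrt{\frac K{\zeta n}},\qquad D_n=\frac{Ka^2}{8}\bigl(1+\kappa\sqrt K s_n\bigr).
$$

Tile $\mathbb R^K$ by closed axis-parallel cubes of side $s_n$. A nonempty intersection $S$ of such a cube with $\Theta$ is a *large cell*. Let $J_S$ be the value of $J$ at a point of $S$ where $|J|$ is smallest, and put $|z|_S=(z^TJ_Sz)^{1/2}$.

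For each $S$, tile $\mathbb R^K$ by closed rectangles whose edges follow the eigenvectors of $J_S$ and have length $a/\sqrt n$ in the norm $|\cdot|_S$. A nonempty intersection $T$ of such a rectangle with $S$ is a *small cell*. Its quantized point $\theta_T$ is the point of $T$ nearest, in the norm $|\cdot|_S$, to the center of the rectangle.

The small cells are compact and convex, and they cover $\Theta$. Let $N$ be their number. Let $\Lambda=\max_\Theta|J|$, and let $W$ be the side of a smallest axis-parallel cube containing $\Theta$.

**Lemma 1.** *Suppose that Assumptions 1–3 hold and that $\sqrt Ks_n\le\bar b$. Then every point $\theta$ of a small cell $T$ satisfies*

$$
|\theta_T-\theta|\le\rho_n,\qquad \frac n2(\theta_T-\theta)^TJ(\theta)(\theta_T-\theta)\le D_n.\tag{3}
$$

*Moreover,*

$$
\log N\le R_n:=\frac K2\log n+\log\int_\Theta|J(\theta)|^{1/2}d\theta-K\log a+r(n),\tag{4}
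$$

*where $r(n)=\log(1+C_1n^{-1/4})+\log(1+C_2n^{-1/4})$ and*

$$
C_1=\bigl(1+2\sqrt{K/\zeta}\bigr)^K-1,\qquad C_2=\frac{2Ka(W+2a)^{K-1}\Lambda^{1/2}}{\int_\Theta|J(\theta)|^{1/2}d\theta}.
$$

The proof is in Section V.

## IV. The Bound for Non-exponential Families

### A. Tilted Densities

As in [7], let $V(\theta;x^n)=J(\theta)^{-1/2}\hat J(\theta;x^n)J(\theta)^{-1/2}-I$. For a $K\times K$ matrix $\xi$, define

$$
\bar p_{\theta,\xi}(x)=p_\theta(x)\exp\bigl(\xi\cdot V(\theta;x)-\psi_\theta(\xi)\bigr),
$$

where $\xi\cdot V=\sum_{i,j}\xi_{ij}V_{ij}$ and $\psi_\theta(\xi)$ normalizes the density. The next condition is contained in Assumption 10 of [7].

**Assumption 4.** There are $\bar\delta,B>0$ such that $\psi_\theta(\xi)<\infty$ and $\mathrm E_{\bar p_{\theta,\xi}}V_{ij}(\theta;X)^2\le B$ for all $\theta,i,j$, whenever $\|\xi\|_M\le\bar\delta$.

Since $\mathrm E_{p_\theta}V(\theta;X)=0$, the function $t\mapsto\psi_\theta(t\xi)$ and its derivative vanish at $0$. Its second derivative is the variance of $\xi\cdot V$ under $\bar p_{\theta,t\xi}$, which is at most $B\|\xi\|_1^2$ by Minkowski's inequality. Hence

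$$
\psi_\theta(\xi)\le\frac B2\|\xi\|_1^2\qquad\text{if }\|\xi\|_M\le\bar\delta.\tag{5}
$$

### B. The Two-Part Code

Fix $g,\nu>0$ and put $\delta_n=(g\log n/n)^{1/2}$. The following collects Assumptions 7, 8 and 9 of [7]. We omit the argument $x^n$ from $\hat J$ and $V$.

**Assumption 5.** There are positive constants $\kappa',\bar b',\epsilon,C_\epsilon,\Delta$ and $\gamma\in(0,1)$ with the following properties. Let $\hat\theta\in\Theta^\circ$, $\theta\in\Theta$ and $v=\|V(\hat\theta)\|_M$.

- (i) If $v\le\delta_n$ and $|\theta-\hat\theta|\le\bar b'$, then $\hat J(\theta)\preceq(1+\kappa'|\theta-\hat\theta|)\hat J(\hat\theta)$.
- (ii) If $v>\delta_n$ and $|\theta-\hat\theta|\le\epsilon$, then $\hat J(\theta)\preceq C_\epsilon\bigl(\hat J(\hat\theta)+J(\hat\theta)\bigr)$.
- (iii) If $v>\delta_n$ and $|\theta-\hat\theta|\le\Delta$, then $\|V(\theta)\|_M\ge\gamma v$.

Let $u_n=\gamma\delta_n/B$. Let $\mathcal E^{ij}$ be the matrix whose only nonzero entry is a $1$ in position $(i,j)$. The codewords are the densities $\bar p_{\theta_T,\xi}$, where $T$ is a small cell and $\xi$ is $0$ or one of the $2K^2$ matrices $\pm u_n\mathcal E^{ij}$. The length is $\log N+l_n$ if $\xi=0$ and $\log N+\bar l_n$ otherwise, where

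$$
l_n=n^{-\nu},\qquad \bar l_n=\log\frac{2K^2}{1-e^{-l_n}}.
$$

Kraft's inequality holds with equality. Since $e^{l_n}-1\ge l_n$, the price of a tilt is

$$
\bar l_n-l_n\le\nu\log n+\log(2K^2).\tag{6}
$$

### C. The Regret Bound

**Theorem 1** (Miyamoto, Barron and Takeuchi). *Suppose that Assumptions 1–5 hold and that $\gamma^2g/(2B)>\nu\alpha$. Let $n$ be so large that*

$$
\rho_n\le\min\{\epsilon,\Delta,\bar b'\},\qquad \sqrt Ks_n\le\min\{\bar b,1/\kappa\},\qquad K\delta_n\le2,\qquad u_n\le\bar\delta,\tag{7}
$$

$$
\Bigl(\frac{\gamma^2g}{2B}-\nu\alpha\Bigr)\log n\ge C_\epsilon Ka^2+\alpha\log(2K^2).\tag{8}
$$

*Then, for every $x^n$ with $\hat\theta\in\Theta^\circ$, the above code satisfies*

$$
\mathrm{REG}(x^n)\le\alpha(R_n+n^{-\nu})+(1+\kappa'\rho_n)(1+K\delta_n)D_n.\tag{9}
$$

*Remark:* The right side is (1) with remainder $O(n^{-1/4}+n^{-\nu})$.

*Proof.* Let $T$ be a small cell containing $\hat\theta$. Put $h=\theta_T-\hat\theta$ and $v=\|V(\hat\theta)\|_M$. The gradient of the log-likelihood vanishes at $\hat\theta$. By Taylor's theorem, the rounding cost is therefore

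$$
d:=\log\frac{p_{\hat\theta}(x^n)}{p_{\theta_T}(x^n)}=\frac n2h^T\hat J(\theta')h
$$

for some $\theta'\in\Theta$ with $|\theta'-\hat\theta|\le|h|\le\rho_n$. Also, $z^TV(\hat\theta)z\le v(\sum_i|z_i|)^2\le Kv|z|^2$ for every $z$, so

$$
\hat J(\hat\theta)\preceq(1+Kv)J(\hat\theta).\tag{10}
$$

*Part I ($v\le\delta_n$):* By (i), (10) and (3), we have $d\le(1+\kappa'\rho_n)(1+K\delta_n)D_n$. The codeword $p_{\theta_T}$ gives (9), by (4).

*Part II ($v=y\delta_n$ with $y>1$):* Condition (7) gives $D_n\le Ka^2/4$ and $2+Kv\le4y$. Hence (ii), (10) and (3) yield

$$
d\le C_\epsilon(2+Kv)D_n\le yC_\epsilon Ka^2.
$$

By (iii), one of the matrices $\xi=\pm u_n\mathcal E^{ij}$ satisfies $\xi\cdot V(\theta_T)\ge u_n\gamma v$. By (5), its gain is

$$
\log\frac{\bar p_{\theta_T,\xi}(x^n)}{p_{\theta_T}(x^n)}\ge n\Bigl(u_n\gamma v-\frac{Bu_n^2}{2}\Bigr)=(2y-1)\frac{\gamma^2g}{2B}\log n\ge y\frac{\gamma^2g}{2B}\log n.
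$$

Use this codeword in (2). By (6), $y>1$ and (8),

$$
\mathrm{REG}(x^n)-\alpha(\log N+l_n)\le y\Bigl(C_\epsilon Ka^2-\frac{\gamma^2g}{2B}\log n+\alpha\nu\log n+\alpha\log(2K^2)\Bigr)\le0.
$$

Together with (4), this implies (9). ∎

### D. Note on the Original Statement

We record how Theorem 1 differs from the printed form of [7, Theorem 3].

1. *The bound.* The two terms in $\log2\pi$ there cancel. Compared with what remains, (9) lacks a factor $1+\kappa\rho_n$ and the term $\log(1+C_\Theta n^{-1/4})$, and our $C_2$ is at most the constant $C_{J,K}$ of [7]. Our $C_1$ replaces their $C_J$, whose computation has $|J|^{1/2}$ in place of $|J|^{-1/2}$ in the volume of a rectangle.

2. *The grid.* In [7], both $J_S$ and the quantized points are taken at centers of mass. The center of mass of a truncated rectangle can lie more than half a diagonal from one of its points, as a square cut along its diagonal shows. Our choice of $\theta_T$ avoids this.

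3. *The sample size.* The proof in [7] also needs conditions involving $\bar b$, $\bar b'$, $\bar\delta$ and the size of $\delta_n$, although its statement does not list them. Its conditions involving $\kappa$ are printed inverted.

4. *The hypotheses.* We do not use Assumptions 3 and 4 of [7]. The statement there omits our (i), although its proof uses (i) and its bound contains $\kappa'$. It also has $\gamma g/(2B)$ where we have $\gamma^2g/(2B)$. The reason is that Part II of that proof bounds $\|V(\theta_T)\|_M/v$ below by $1$, whereas (iii) gives only $\gamma$.

Section VI shows that, with a larger codebook, the bound holds for large $n$ without (i) and without any relation between $g$ and $\nu$.

## V. Proof of the Lemma

*Proof of Lemma 1.* Let $T\subset S$ be a small cell, let $c$ be the center of its rectangle, and let $\theta\in T$. Projection onto a closed convex set does not increase distances to points of that set. Hence

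$$
|\theta_T-\theta|_S^2\le|c-\theta|_S^2\le\frac{Ka^2}{4n}.
$$

Since $\zeta I\preceq J_S$ and $J(\theta)\preceq(1+\kappa\sqrt Ks_n)J_S$, this proves (3).

Next, let $Q$ be the cube defining $S$. The rectangles for $S$ have volume $(a/\sqrt n)^K|J_S|^{-1/2}$ and Euclidean diameter at most $2\rho_n$. Those meeting $S$ therefore lie in a cube of side $s_n+4\rho_n$, and their number is at most

$$
\Bigl(\frac{\sqrt n}{a}\Bigr)^K\Bigl(1+\frac{4\rho_n}{s_n}\Bigr)^K\operatorname{vol}(Q)\,|J_S|^{1/2}.
$$

Here $4\rho_n/s_n=2\sqrt{K/\zeta}\,n^{-1/4}$, so the second factor is at most $1+C_1n^{-1/4}$ by the binomial theorem. By the choice of $J_S$,

$$
\operatorname{vol}(Q)\,|J_S|^{1/2}\le\int_S|J(\theta)|^{1/2}d\theta+\Lambda^{1/2}\operatorname{vol}(Q\setminus\Theta).
$$

All the cubes $Q$ lie in $\Theta^+=\Theta+[-s_n,s_n]^K$. Summing over them, we get

$$
N\le\Bigl(\frac{\sqrt n}{a}\Bigr)^K(1+C_1n^{-1/4})\Bigl(\int_\Theta|J(\theta)|^{1/2}d\theta+\Lambda^{1/2}\operatorname{vol}(\Theta^+\setminus\Theta)\Bigr).
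$$

The set $\Theta^+$ is obtained from $\Theta$ by adding a segment of length $2s_n$ in each coordinate direction in turn. Each step lengthens the chords of a convex set in that direction by $2s_n$. It thus adds volume at most $2s_n(W+2s_n)^{K-1}$. Since $s_n\le a$,

$$
\operatorname{vol}(\Theta^+\setminus\Theta)\le2Ka(W+2a)^{K-1}n^{-1/4},
$$

and (4) follows. ∎

This completes the proof of Theorem 1.

## VI. Removing the Assumption on Data Strings

Assumption 5 has to be checked for every string. We now show that it can be dropped if the tilts are averaged along segments. The argument uses only Lemma 1 and (5), and is independent of Theorem 1.

**Theorem 2.** *Under Assumptions 1–4, there are two-part codes with*

$$
\sup_{x^n:\,\hat\theta\in\Theta^\circ}\mathrm{REG}(x^n)\le\alpha R_n+D_n+O(n^{-1/2}\log n).
$$

*Remark:* The last term is $o(n^{-1/4})$. So for large $n$ these codes satisfy (9), with $C_1+1$ in place of $C_1$, for arbitrary $g,\nu,\kappa'>0$. In particular, they do so under the hypotheses printed in [7].

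*Proof.* Let $n$ be large. The implied constants below do not depend on $n$, on the cell, on the string, or on the generation $k$.

*Part I (the code):* A small cell $T$ lies in the cube $\theta_T+[-\rho_n,\rho_n]^K$. Repeated halving of the sides divides this cube into $2^{kK}$ closed cubes of generation $k$. Mark a point of $T$ in each cube that meets $T$, taking $\theta_T$ for $k=0$.

For $k\ge1$, join each mark to the mark of the parent cube, and call this segment a *link* of generation $k$. It lies in $T$ and has length $O(2^{-k}n^{-1/2})$. Every point of $T$ is the limit of a path that starts at $\theta_T$ and has one link in each generation.

Write $\langle\cdot\rangle_\sigma$ for the uniform average over $\theta$ in a link $\sigma$, and put $U=\hat J-J$. For each link, each pair $(i,j)$ and each sign, take as a codeword the density

$$
Z^{-1}\exp\bigl\langle\log p_\theta(x)\pm n^{-1/2}U_{ij}(\theta;x)\bigr\rangle_\sigma,\tag{11}
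$$

where $Z$ is the normalizing constant. We have $\pm n^{-1/2}U_{ij}=\xi_\theta\cdot V$ with $\xi_\theta=\pm n^{-1/2}J(\theta)^{1/2}\mathcal E^{ij}J(\theta)^{1/2}$, and $\|\xi_\theta\|_M\le\bar\lambda n^{-1/2}$. Jensen's inequality and (5) give

$$
Z\le\bigl\langle e^{\psi_\theta(\xi_\theta)}\bigr\rangle_\sigma\le e^{O(1/n)}.
$$

Give (11) the weight $e^{-L}=2^{-k(K+1)}/(2K^2nN)$, so that $L=O(k+\log n)$. Give each $p_{\theta_T}$ the weight $(1-1/n)/N$. The weights sum to at most $1$.

The minimum in (2) is attained. Indeed, $Z\ge\int\min_{\theta,i,j}p_\theta(x)e^{-|U_{ij}(\theta;x)|}dx>0$, so the likelihoods of a fixed string are bounded over the codebook. Also, only finitely many lengths lie below any given number.

*Part II (the regret):* Let $\hat\theta\in T\cap\Theta^\circ$, and put

$$
f(\theta)=\log\frac{p_{\hat\theta}(x^n)}{p_\theta(x^n)},\qquad F=\max_Tf<\infty.
$$

We may assume that $\mathrm{REG}(x^n)\ge0$, since otherwise there is nothing to prove. Then every term of the minimum in (2) is nonnegative. For the codewords (11) on a link $\sigma$ of generation $k$ in $T$, this says

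$$
\sqrt n\,\bigl\|\langle U(\theta;x^n)\rangle_\sigma\bigr\|_M\le F+O(k+\log n).\tag{12}
$$

Consider the error of the quadratic approximation,

$$
\varphi(\theta)=f(\theta)-\frac n2(\theta-\hat\theta)^TJ(\hat\theta)(\theta-\hat\theta).
$$

Since $J$ is Lipschitz, $\nabla^2\varphi=nU(\theta;x^n)+O(\sqrt n)$ on $T$. The increment of $\nabla\varphi$ along $\sigma$ is $\langle\nabla^2\varphi\rangle_\sigma$ applied to the difference of the endpoints. By (12), it is $O\bigl(2^{-k}(F+k+\log n)\bigr)$. Summing along a path of links and using the continuity of $\nabla\varphi$, we obtain

$$
|\nabla\varphi(\theta)-\nabla\varphi(\theta_T)|=O(F+\log n)\qquad\text{for all }\theta\in T.
$$

Both $\varphi$ and $\nabla\varphi$ vanish at $\hat\theta$, and $T$ is convex with diameter $O(n^{-1/2})$. Therefore

$$
\max_T|\varphi|=O\bigl(n^{-1/2}(F+\log n)\bigr).\tag{13}
$$

The quadratic $f-\varphi$ is $O(1)$ on $T$. So (13) gives $F\le O(1)+F/2$ for large $n$, that is, $F=O(1)$. Now (13) and (3) yield $f(\theta_T)\le D_n+O(n^{-1/2}\log n)$. The codeword $p_{\theta_T}$ has length at most $R_n+O(1/n)$, and the theorem follows. ∎

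## VII. Application to Mixture Families

Let $q_0,\dots,q_K$ be densities that are linearly independent in $L^1$, and discard the points where all of them vanish. Put $p_\theta=\sum_{i=0}^K\theta_iq_i$ with $\theta_0=1-\sum_{i\ge1}\theta_i$. Let $\Theta$ be the set where $\theta_0,\dots,\theta_K\ge\tau$, for a fixed $0<\tau<1/(K+1)$.

Assumption 1 is clear, and

$$
z^T\hat J(\theta;x)z=\Bigl(\sum_{i=1}^Kz_i\frac{q_i(x)-q_0(x)}{p_\theta(x)}\Bigr)^2,\qquad z^TJ(\theta)z=\int\frac{\bigl(\sum_{i=1}^Kz_i(q_i-q_0)\bigr)^2}{p_\theta}\,dx.
$$

Since $|q_i-q_0|\le p_\theta/\tau$, the matrix $\hat J$ is bounded, and $p_{\theta'}/p_\theta\le1+\sqrt K|\theta-\theta'|/\tau$. The latter inequality gives Assumption 3. Linear independence makes $J$ positive definite, so Assumption 2 follows by continuity and compactness. Then $V$ is bounded, which gives Assumption 4. Hence Theorem 2 applies.

## VIII. Concluding Remarks

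We have derived the regret bound of [7] from one covering lemma and a short comparison of code lengths. We have also shown that Assumptions 1–4 alone suffice for the same bound at large sample sizes, at the price of a countably infinite codebook. As in [7, Theorem 3], both theorems concern strings whose maximum likelihood estimate is interior. The remaining strings are treated in [7] by a separate code, which we have not revisited. We do not know whether a finite codebook achieves Theorem 2 under the same assumptions.

## References

[1] A. R. Barron, "Logically smooth density estimation," Ph.D. dissertation, Stanford University, 1985.

[2] A. R. Barron and T. M. Cover, "Minimum complexity density estimation," *IEEE Trans. Inf. Theory*, vol. 37, no. 4, pp. 1034–1054, 1991.

[3] N. Cesa-Bianchi and G. Lugosi, "Worst-case bounds for the logarithmic loss of predictors," *Machine Learning*, vol. 43, pp. 247–264, 2001.

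[4] R. M. Dudley, "The sizes of compact subsets of Hilbert space and continuity of Gaussian processes," *J. Funct. Anal.*, vol. 1, pp. 290–330, 1967.

[5] P. D. Grünwald, *The Minimum Description Length Principle*. MIT Press, 2007.

[6] A. N. Kolmogorov and V. M. Tikhomirov, "ε-entropy and ε-capacity of sets in function spaces," *Uspekhi Mat. Nauk*, vol. 14, no. 2, pp. 3–86, 1959.

[7] K. Miyamoto, A. R. Barron, and J. Takeuchi, "Improved MDL estimators using fiber bundle of local exponential families for non-exponential families," arXiv:2311.03852, 2023.

[8] M. Opper and D. Haussler, "Worst case prediction over sequences under log loss," in *The Mathematics of Information Coding, Extraction and Distribution*. Springer, 1999, pp. 81–90.

[9] J. Rissanen, "Modeling by shortest data description," *Automatica*, vol. 14, no. 5, pp. 465–471, 1978.

[10] J. Rissanen, "Fisher information and stochastic complexity," *IEEE Trans. Inf. Theory*, vol. 42, no. 1, pp. 40–47, 1996.

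[11] J. Takeuchi and A. R. Barron, "Asymptotically minimax regret by Bayes mixtures," in *Proc. IEEE Int. Symp. Inf. Theory*, 1998, p. 318.

[12] J. Takeuchi and A. R. Barron, "Asymptotically minimax regret by Bayes mixtures," arXiv:2406.17929, 2024.
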